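\documentclass[11pt,twoside]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage{etoolbox}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theo}[prop]{Theorem}
\theoremstyle{definition}
\newtheorem{remark}[prop]{Remark}
\newtheorem{definition}[prop]{Definition}
\newtheorem{example}[prop]{Example}
\AtEndEnvironment{example}{\null\hfill$\diamond$}
\AtEndEnvironment{remark}{\null\hfill$\diamond$}
\AtEndEnvironment{definition}{\null\hfill$\diamond$}

\newcommand{\bt}{{\mathbf t}}
\newcommand{\bq}{{\mathbf q}}
\newcommand{\RFlux}{\operatorname{RFlux}}
\newcommand{\Hel}{\operatorname{Hel}}
\newcommand{\Tw}{\operatorname{Tw}}
\newcommand{\RR}{{\mathbb R}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\cR}{{\mathcal R}}
\newcommand{\cu}[3]{({#1}{#2}{#3})}

\begin{document}
\title{Relative Helicity, Tiling Twist and Reflections}
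\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Khesin and Saldanha assigned a divergence-free vector field to each domino
tiling of a 3D cubiculated region and proved that the relative helicity of
these fields is proportional to the twist of the tilings.
We give a short proof of their theorem in its full generality.
In every unit cube the fields of any two tilings share a plane of symmetry,
and this reduces their relative helicity to a signed count of the long edges
of dominoes which cross a surface.
The count is $0$ for a flip and $8$ for a positive trit,
and the same formula accounts for refinements.
\end{abstract}

{\renewcommand{\thefootnote}{}
\footnotetext{2020 {\em Mathematics Subject Classification}.
Primary 05B45; Secondary 52C22, 58A12.
{\em Keywords and phrases:} dominoes, dimers, flux, twist,
relative helicity, reflections.}}

\section{Introduction}

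Two invariants govern local moves on domino tilings of a 3D region $\cR$.
The \textit{flux} is a homology class, preserved by both elementary moves,
the flip and the trit.
The \textit{twist} $\Tw$ is preserved by flips and counts trits with signs.
It is an integer, defined up to an additive constant, when the relative flux
of the tilings vanishes (see \cite{MS,FKMS,KS} and
Sections~\ref{section:domino} and~\ref{section:twist}).

An analogy between the twist and the helicity of a vector field was pointed
out in \cite{FKMS}.
Khesin and Saldanha \cite{KS} turned it into an identity.
They run five pipes, each carrying flux $\varphi$, through every domino of a
tiling $\bt$, obtain a divergence-free field $\xi_\bt$ on $\cR$, and prove the
following.

\begin{theo}[{\cite[Theorem 1.1]{KS}}]
\label{theo:main}
Let $\bt_0$ and $\bt_1$ be tilings of a cubiculated region $\cR$ which have
equal flux and zero relative flux. Then the relative helicity of their fields is
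\[
\Hel(\xi_{\bt_1})-\Hel(\xi_{\bt_0})
=36\varphi^2\bigl(\Tw(\bt_1)-\Tw(\bt_0)\bigr).
\]
\end{theo}

The proof in \cite{KS}, the only earlier one known to us, closes up the pipes
in an isolating shell and expresses helicity through linking and self-linking
numbers, by means of theorems of Arnold and of Gambaudo and Ghys.
The effects of a flip, a trit and a refinement are then read off from three
sets of diagrams. For the trit this involves a framed link with three
nontrivial components.

In this paper all of these steps are replaced by one lemma about a single cube.
Orient the four long edges of each domino of $\bt$ from its black end to its
white end, and let $L_\bt$ be the sum of all these edges.
If two tilings have equal flux, their difference bounds a $2$-chain $S$ in the
dual complex, and $S$ has an intersection number with $L_\bt$.
The lemma leads directly to a closed formula.

\begin{theo}
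\label{theo:edges}
Let $\bt_0$ and $\bt_1$ be tilings of zero relative flux, and let $S$ be any
real $2$-chain in the dual complex with $\partial S=\bt_1-\bt_0$. Then
\[
\Hel(\xi_{\bt_1})-\Hel(\xi_{\bt_0})
=36\varphi^2\cdot\frac{S\cdot(L_{\bt_0}+L_{\bt_1})}{8}.
\]
\end{theo}

The reason is that the two dominoes covering a given cube, one from each
tiling, use at most two of the three coordinate directions.
Reversing a remaining direction is a symmetry of both fields in that cube.
Since helicity is odd under reflections, the shape of the pipes drops out and
only their fluxes through the faces matter.
The field of a refined tiling has the same symmetries and the same fluxes, so
it obeys the same formula.
To obtain Theorem~\ref{theo:main} it remains to count edges for a flip and for
a trit.

The proof uses Stokes' theorem, de Rham's theorem and Lefschetz duality, and no
result of \cite{KS}.
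As in \cite{KS}, the connectivity theorem of \cite{FKMS} is needed for the
difference of twists to be determined. It plays no other role.

\begin{remark}
The right side of Theorem~\ref{theo:edges} has close predecessors.
On the cubic lattice it is essentially the increment of Bednik's lattice Hopf
number \cite[(10)]{Bednik}, a discretized helicity integral, and
Example~\ref{example:flip} below is his argument for flip invariance.
Milet and Saldanha \cite{MS} define the twist in cylinders by counting
crossings of dominoes with weights $\pm\frac14$;
see also \cite[Section 3]{CSW}.
For triangulations, discrete helicity is written as a linking of primal and
dual chains in \cite{Li}.
The oddness of helicity under reflections is classical, and \cite{KS} uses it
to compare the two sides of a trit.
Our contribution is to apply it cube by cube, which shows that the lattice
expression is exactly the relative helicity of the smooth fields.
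\end{remark}

Sections~\ref{section:domino}--\ref{section:helicity} fix the definitions.
Section~\ref{section:pipes} contains the lemma on a cube and the proof of
Theorem~\ref{theo:edges}.
We count edges in Section~\ref{section:examples}, prove
Theorem~\ref{theo:main} in Section~\ref{section:proof}, and compare the formula
with a computation from \cite{KS} in Section~\ref{section:box}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Tilings, flux and local moves}
\label{section:domino}

A \textit{cubiculated region} $\cR$ is a compact connected oriented
$3$-manifold, possibly with boundary, glued from unit cubes so that four cubes
meet at each interior edge and eight at each interior vertex.
Its interior $\cR^\circ$ is thus a smooth flat manifold.
The cubes carry a checkerboard coloring, and we call their faces
\textit{squares}.
A \textit{domino} $d$ consists of a black and a white cube sharing a square,
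its \textit{middle} square. The other ten squares of $d$ are \textit{outer}.
The \textit{direction} $v(d)$ is the unit vector from the black center to the
white center.
A \textit{tiling} is a partition of the cubes of $\cR$ into dominoes.

The \textit{dual complex} $\cR^*$ has a vertex at the center of each cube, an
edge crossing each interior square, a \textit{plaquette} crossing each interior
edge, and a $3$-cell around each interior vertex.
It has the same homology as $\cR$.
Let $S$ be a $2$-chain of $\cR^*$ and $e$ an oriented edge of $\cR$.
Their intersection number $S\cdot e$ is the coefficient in $S$ of the plaquette
with positive normal $e$, and is zero if $e\subset\partial\cR$.
For every oriented square $f$,
\begin{equation}
\label{equation:dual}
S\cdot\partial f=\partial S\cdot f .
\end{equation}
Indeed, the plaquettes crossed by the edges of $f$ are those adjacent to the
dual edge through $f$, and the signs agree by the right-hand rule.

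We regard a tiling $\bt$ as a $1$-chain of $\cR^*$, with one edge from black to
white for each domino.
Two tilings have \textit{equal flux} if $\bt_1-\bt_0$ bounds an integer
$2$-chain (for real coefficients see Remark~\ref{remark:torsion}).
Let $\bq$ be the sum of the segments from the center of each black cube to the
centers of its six faces, and from the centers of the six faces of each white
cube to its center.
The boundary of $6\bt-\bq$ lies in $\partial\cR$, and the
\textit{relative flux} of $\bt$ is
\[
\RFlux(\bt)=[\bt-\bq/6]\in H_1(\cR,\partial\cR;\RR).
\]

\begin{definition}
If a cube $c$ lies in the domino $d$ of $\bt$, let $L_\bt(c)$ be the sum of the
four edges of $c$ parallel to $v(d)$, oriented along $v(d)$.
The \textit{chain of long edges} of $\bt$ is $L_\bt=\sum_c L_\bt(c)$.
\end{definition}

\begin{definition}
\label{definition:moves}
A \textit{flip} exchanges the two tilings of a $2\times2\times1$ slab.
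A \textit{trit} exchanges the two tilings of a $2\times2\times2$ block from
which two opposite cubes have been removed.
The trit is \textit{positive} if two (equivalently, any two) of the three new
dominoes $d,d'$, with centers $m,m'$, satisfy
$\det\bigl(v(d),v(d'),m-m'\bigr)>0$. The reverse move is \textit{negative}.
This is the sign convention of \cite[Section 3]{MS}.
\end{definition}

At least one of the two cubes left out by a trit belongs to $\cR$, since
otherwise $\cR$ would fail to be a manifold at the center of the block
\cite[Section 3]{FKMS}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{The twist}
\label{section:twist}

Let $n=5^k$.
The \textit{refinement} $\cR^{(k)}$ is obtained by cutting each cube into $n^3$
equal cubes, those at the corners keeping the original color.
The refinement $\bt^{(k)}$ of a tiling is obtained by cutting each domino into
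$n^3$ dominoes parallel to it.

\begin{theo}[{\cite[Theorem 1(a)]{FKMS}}]
\label{theo:FKMS}
Two tilings $\bt_0,\bt_1$ have equal flux if and only if, for some $k$, a
sequence of flips and trits leads from $\bt_0^{(k)}$ to $\bt_1^{(k)}$.
\end{theo}

For tilings of zero relative flux, the \textit{twist} is defined in
\cite[Section 3]{KS} by three rules: it is unchanged by a flip, it is unchanged
by refinement, and it increases by $1$ under a positive trit.
In other words, for a sequence as in Theorem~\ref{theo:FKMS},
\begin{equation}
\label{equation:twist}
\Tw(\bt_1)-\Tw(\bt_0)=\#\{\text{positive trits}\}-\#\{\text{negative trits}\}.
\end{equation}
We need not assume that this number is independent of the sequence, since that
follows from the proof below.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Relative helicity of vector fields}
\label{section:helicity}

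A divergence-free field $\xi$ on a $3$-manifold with volume form $\mu$
corresponds to the closed $2$-form $\omega=i_\xi\mu$.
If $\xi$ is null-homologous, so that $\omega=d\alpha$ with $\alpha$ vanishing on
the boundary, its \textit{helicity} is $\int\alpha\wedge\omega$
\cite{Moffatt,Arnold}.
For fields which cross the boundary only differences of helicities are defined
\cite{BF}.

\begin{definition}
Suppose that $\omega_0=d\alpha_0$ and $\omega_1=d\alpha_1$ on $\cR^\circ$, and
that $\beta=\alpha_1-\alpha_0$ has compact support in $\cR^\circ$.
The \textit{relative helicity} of the two forms is
\begin{equation}
\label{equation:relhel}
\Delta\Hel(\omega_1,\omega_0)
=\int_{\cR^\circ}(\alpha_1\wedge\omega_1-\alpha_0\wedge\omega_0)
=\int_{\cR^\circ}\beta\wedge(\omega_0+\omega_1).
\end{equation}
For the corresponding fields it is written $\Hel(\xi_1)-\Hel(\xi_0)$.
\end{definition}

The second equality, a version of the Finn--Antonsen formula \cite{FA}, is
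Stokes' theorem for $\alpha_0\wedge\beta$.
The last integral is unchanged when a closed compactly supported form is added
to $\beta$, because $\omega_0+\omega_1$ is exact.
Hence $\Delta\Hel$ does not depend on the primitives.
The first integral shows that it is additive:
\begin{equation}
\label{equation:additive}
\Delta\Hel(\omega_2,\omega_0)
=\Delta\Hel(\omega_2,\omega_1)+\Delta\Hel(\omega_1,\omega_0).
\end{equation}

In \cite{KS} the two fields are continued outside $\cR$ by a common field, an
\textit{isolating shell}, so as to become null-homologous, and the helicities
of the extensions are subtracted.
This gives \eqref{equation:relhel} for every shell.
Indeed, if $\alpha_0$ is the primitive used for the first extension, then
$\alpha_0+\beta$, with $\beta$ extended by zero, is one for the second, and the
two integrands agree outside $\cR^\circ$.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

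\section{Pipes, potentials, and reflections}
\label{section:pipes}

\subsection{Five pipes and adapted forms}

We recall the construction of \cite[Section 5.1]{KS}.
In the domino $[0,2]\times[0,1]^2$ with black cube $[0,1]^3$, the field flows in
five thin pipes, with flux $\varphi$ in each.
One pipe follows the axis from $(0,\frac12,\frac12)$ to $(2,\frac12,\frac12)$.
Another follows a smoothing of the path
\[
\textstyle
(\frac12,0,\frac12)\to(\frac12,\frac14,\frac12)\to
(\frac32,\frac14,\frac12)\to(\frac32,0,\frac12),
\]
and the remaining three are its images under quarter turns about the axis.
The field is invariant under these turns and under reflection in the planes
$y=\frac12$ and $z=\frac12$, which we call the \textit{mirrors} of the domino.
Copies of it placed in the dominoes of a tiling $\bt$ join into a smooth
divergence-free field $\xi_\bt$, which near $\partial\cR$ does not depend on
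$\bt$. Put $\omega_\bt=i_{\xi_\bt}\mu$.

\begin{definition}
A closed $2$-form $\omega$, smooth on $\cR^\circ$ and on each closed cube, is
\textit{adapted} to $\bt$ if in every domino of $\bt$:
\begin{enumerate}
\item[(a)] flux $\varphi$ enters through each outer square of the black cube
and leaves through each outer square of the white cube;
\item[(b)] $r^*\omega=-\omega$ for the reflection $r$ in either mirror.
\end{enumerate}
As $\omega$ is closed, flux $5\varphi$ then crosses the middle square from
black to white.
\end{definition}

\begin{lemma}
\label{lemma:refine}
For every $k\ge0$ the form $\omega_{\bt^{(k)}}$, regarded as a form on $\cR$, is
adapted to $\bt$.
\end{lemma}

\begin{proof}
Let $d$ be a domino of $\bt$, and recall that $n=5^k$ is odd.
An outer square of $d$ consists of $n^2$ outer squares of small dominoes.
Of the small cubes of $d$ along it, $(n^2+1)/2$ have the color of the large cube
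and $(n^2-1)/2$ have the other color. This gives (a).
The reflection in a mirror of $d$ permutes the small dominoes and preserves the
colors of the small cubes.
It therefore preserves the field in $d$, and it reverses $\mu$. This gives (b).
\end{proof}

\subsection{Potentials}

We use de Rham's theorem for the pair $(\cR,\partial\cR)$: integration over
cells is a chain map from compactly supported forms on $\cR^\circ$ to real
cellular cochains of $(\cR,\partial\cR)$, and it induces an isomorphism in
cohomology.
This map is onto, as one sees from bump forms at the centers of the interior
cells. Hence its kernel is acyclic.

\begin{lemma}
\label{lemma:potential}
Let $\omega_0,\omega_1$ be adapted to $\bt_0,\bt_1$ and equal near
$\partial\cR$.
\begin{enumerate}
\item If $\RFlux(\bt_0)=0$, then $\omega_0$ is exact on $\cR^\circ$.
\item If $\partial S=\bt_1-\bt_0$, there is a $1$-form $\beta$ with compact
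support in $\cR^\circ$ such that $d\beta=\omega_1-\omega_0$ and
$\int_e\beta=6\varphi\,S\cdot e$ for every edge $e$.
\end{enumerate}
\end{lemma}

\begin{proof}
Counted out of a black cube or into a white one, the chain $6\bt_i-\bq$ crosses
a middle square of $\bt_i$ with multiplicity $5$, and any other square with
multiplicity $-1$. Thus (a) says that
\[
\int_f\omega_i=\varphi\,(6\bt_i-\bq)\cdot f\qquad\text{for every square }f.
\]
The integral of $\omega_0$ over a $2$-cycle is therefore $6\varphi$ times the
intersection number of $\RFlux(\bt_0)$ with that cycle, which proves item~1.

For item~2, take any compactly supported $1$-form $\beta_1$ with the required
integrals over edges. By the last display and \eqref{equation:dual},
\[
\int_f(\omega_1-\omega_0)=6\varphi\,\partial S\cdot f
=6\varphi\,S\cdot\partial f=\int_f d\beta_1 .
\]
So the closed form $\omega_1-\omega_0-d\beta_1$ lies in the kernel of
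integration, and equals $d\beta_2$ for some $\beta_2$ in that kernel.
Take $\beta=\beta_1+\beta_2$.
\end{proof}

\subsection{Proof of the formula with long edges}

Given a $1$-form $\beta$ and a square $f$, define a function on $f$ by
\[
h_f(x)=\frac14\sum_{p}\int_{[p,x]}\beta ,
\]
where $p$ runs over the four corners of $f$ and $[p,x]$ is the straight segment.

\begin{lemma}
\label{lemma:cube}
Let $\omega$ be adapted to $\bt$, let $c$ be a cube, and let $r\colon c\to c$ be
the reflection in a mirror of the domino containing $c$.
If $\beta$ is a $1$-form on $c$ with $r^*d\beta=-d\beta$, then
\begin{equation}
\label{equation:cube}
\int_c\beta\wedge\omega-\sum_{f\subset\partial c}\int_f h_f\,\omega
=\frac{3\varphi}{4}\int_{L_\bt(c)}\beta ,
\end{equation}
where the six faces $f$ are oriented as the boundary of $c$.
\end{lemma}

\begin{proof}
Both sides are linear in $\beta$, and neither changes when $\beta$ is replaced
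by $r^*\beta$.
For the right side this holds because $r$ preserves $L_\bt(c)$.
On the left, $h_f$ is replaced by $h_{r(f)}\circ r$, while $r$ reverses both the
sign of $\omega$ and the orientations of $c$ and $\partial c$.
We may therefore replace $\beta$ by $\frac12(\beta+r^*\beta)$.
This form is closed by hypothesis, so we may assume that $\beta=du$ for a
function $u$ on $c$.

Now $h_f=u-u_f$, where $u_f$ is the mean of $u$ over the corners of $f$.
By Stokes' theorem the left side of \eqref{equation:cube} equals
$\sum_f u_f\int_f\omega$.
Suppose that $c$ is black, let $f_+$ be the middle square, and let $f_-$ be the
opposite face.
The outward flux is $5\varphi$ through $f_+$ and $-\varphi$ through each other
face.
The sum of $u_f$ over a pair of opposite faces is the same for all three pairs,
namely a quarter of the sum of $u$ over the vertices of $c$. Hence
\[
\sum_f u_f\int_f\omega
=6\varphi\,u_{f_+}-3\varphi\,(u_{f_+}+u_{f_-})
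=3\varphi\,(u_{f_+}-u_{f_-})
=\frac{3\varphi}{4}\int_{L_\bt(c)}du .
\]
If $c$ is white, the fluxes change sign and $L_\bt(c)$ runs from $f_+$ to $f_-$,
so the identity holds again.
\end{proof}

\begin{prop}
\label{prop:edges}
Let $\omega_0,\omega_1$ be adapted to $\bt_0,\bt_1$ and equal near
$\partial\cR$.
Suppose that $\omega_0$ is exact and that $\partial S=\bt_1-\bt_0$.
Then $\omega_1$ is exact and
\[
\Delta\Hel(\omega_1,\omega_0)
=\frac{9\varphi^2}{2}\;S\cdot(L_{\bt_0}+L_{\bt_1}).
\]
\end{prop}

\begin{proof}
Take $\beta$ from Lemma~\ref{lemma:potential}. Then $\omega_1=\omega_0+d\beta$
is exact and \eqref{equation:relhel} applies.
In a cube $c$, choose a coordinate direction perpendicular to the directions of
both dominoes containing $c$, one from $\bt_0$ and one from $\bt_1$.
The plane through the center of $c$ normal to this direction is a mirror of
both dominoes.
The reflection in it changes the signs of $\omega_0$ and $\omega_1$ on $c$, and
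hence the sign of $d\beta$.
So \eqref{equation:cube} holds in every cube, for both $\omega_0$ and
$\omega_1$.

Sum over the cubes.
An interior square $f$ occurs twice, with the same function $h_f$ and opposite
orientations. On a boundary square $h_f=0$. Therefore
\[
\int_{\cR^\circ}\beta\wedge\omega_i
=\frac{3\varphi}{4}\int_{L_{\bt_i}}\beta
=\frac{3\varphi}{4}\cdot6\varphi\;S\cdot L_{\bt_i},
\qquad i=0,1 .
\]
Adding the two equalities gives the result.
\end{proof}

Theorem~\ref{theo:edges} is the case $\omega_i=\omega_{\bt_i}$, where
$\omega_0$ is exact by Lemma~\ref{lemma:potential}.

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Two basic examples}
\label{section:examples}

In both examples the region and the dominoes not involved in the move are
arbitrary.

\begin{example}
\label{example:flip}
Let $\bt_0$ and $\bt_1$ differ by a flip.
Then $\bt_1-\bt_0$ bounds a single plaquette $S$, which crosses the central edge
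of the slab.
In either tiling the two dominoes around this edge are perpendicular to it.
Hence $S\cdot(L_{\bt_0}+L_{\bt_1})=0$.
\end{example}

\begin{example}
\label{example:trit}
Let a positive trit lead from $\bt_0$ to $\bt_1$.
Choose positively oriented coordinates in which the block is $[-1,1]^3$, the
trit leaves out $[0,1]^3$ and $[-1,0]^3$, and the cube $c=[0,1]^3$ belongs to
$\cR$.
Label the cubes of the block by the signs of their coordinates, and suppose
first that $c=\cu+++$ is black.
The dominoes of the trit, written from black to white, are
\[
\begin{array}{c|ccc}
 & v=e_1 & v=e_2 & v=e_3\\ \hline
\bt_0 & \cu-+-\to\cu++- & \cu--+\to\cu-++ & \cu+--\to\cu+-+\\
\bt_1 & \cu--+\to\cu+-+ & \cu+--\to\cu++- & \cu-+-\to\cu-++
\end{array}
\]
The rows are in the right order: the first two dominoes of $\bt_1$ have centers
$(0,-\frac12,\frac12)$ and $(\frac12,0,-\frac12)$, so the determinant in
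Definition~\ref{definition:moves} equals $1$.

The hexagon $\bt_1-\bt_0$ bounds the sum $S$ of the three plaquettes whose
positive normals are the edges $[0,e_1]$, $[0,e_2]$, $[0,e_3]$.
(This surface appears in \cite[Section 5]{FKMS}.)
The cubes around these edges are $c$ and the six cubes of the trit.
In either tiling, the domino of the trit with direction $e_j$ has the long edge
$[-e_j,e_j]$ and contributes $1$ to $S\cdot L_{\bt_i}$.
The domino containing $c$ must leave the block, so its direction is some $e_j$.
It has the long edge $[0,2e_j]$ and also contributes $1$. Thus
\[
S\cdot(L_{\bt_0}+L_{\bt_1})=4+4=8 .
\]
If $c$ is white, all directions are reversed. We then replace $S$ by $-S$, and
the count is again $8$.
\end{example}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{Proof of the theorem on twist and helicity}
\label{section:proof}

\begin{proof}[Proof of Theorem~\ref{theo:main}]
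Choose $S$ with $\partial S=\bt_1-\bt_0$, and choose a sequence of flips and
trits from $\bt_0^{(k)}$ to $\bt_1^{(k)}$.
By Lemma~\ref{lemma:refine}, both $\omega_{\bt_i}$ and $\omega_{\bt_i^{(k)}}$
are adapted to $\bt_i$, and by Lemma~\ref{lemma:potential} they are exact.
Proposition~\ref{prop:edges}, applied twice in $\cR$ with the same $S$, gives
\[
\Delta\Hel(\omega_{\bt_1},\omega_{\bt_0})
=\Delta\Hel\bigl(\omega_{\bt_1^{(k)}},\omega_{\bt_0^{(k)}}\bigr).
\]
Now apply Proposition~\ref{prop:edges} in $\cR^{(k)}$ to each move of the
sequence in turn.
By Examples~\ref{example:flip} and~\ref{example:trit}, the relative helicity is
$0$ for a flip, $\frac92\varphi^2\cdot8=36\varphi^2$ for a positive trit, and
$-36\varphi^2$ for a negative one.
By \eqref{equation:additive} and \eqref{equation:twist}, the total is
$36\varphi^2\bigl(\Tw(\bt_1)-\Tw(\bt_0)\bigr)$.
\end{proof}

\begin{remark}
\label{remark:torsion}
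Theorems~\ref{theo:main} and~\ref{theo:edges} together give
\begin{equation}
\label{equation:explicit}
\Tw(\bt_1)-\Tw(\bt_0)=\tfrac18\,S\cdot(L_{\bt_0}+L_{\bt_1}),
\end{equation}
a formula for the twist which requires neither a refinement nor an embedded
surface.

Flux has integer coefficients in \cite{FKMS} and real ones in \cite{KS}.
This matters only when $\bt_1-\bt_0$ is a nonzero torsion class.
In that case no sequence of moves joins refinements of the two tilings, and the
three rules leave the difference of their twists undetermined.
Our argument allows real chains $S$, and it shows that the right side of
\eqref{equation:explicit} obeys the three rules on the whole real flux class.
With this normalization of the twist, Theorem~\ref{theo:main} holds for such
pairs as well.
\end{remark}

\begin{remark}
The flow inside the pipes need not be chosen symmetric.
Suppose that the model form $\omega$ in a domino is symmetric only near the
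boundary, and let $\bar\omega$ be the form of the field averaged over the eight
symmetries fixing the axis.
Then $\omega-\bar\omega=d\gamma$ with $\gamma$ compactly supported in the open
domino.
By \eqref{equation:relhel}, $\Delta\Hel(\omega_\bt,\bar\omega_\bt)$ equals
$\int\gamma\wedge(\omega+\bar\omega)$ times the number of dominoes.
This does not depend on $\bt$, so it cancels in Theorem~\ref{theo:main}.
\end{remark}

%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%%

\section{An example in the $3\times3\times2$ box}
\label{section:box}

\begin{example}
The box $[0,3]^2\times[0,2]$ has two tilings $\bt_0,\bt_1$ which admit no flip.
Each has a vertical domino in the center, surrounded on each floor by a ring of
four horizontal dominoes. The two floors carry the two different tilings of the
ring, and exchanging the floors turns $\bt_0$ into $\bt_1$.

The cycle $\bt_1-\bt_0$ consists of two horizontal loops with the same
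orientation, so we may take for $S$ the eight horizontal plaquettes, all
oriented alike.
The only long edges crossing $S$ are the four of the central domino, and each
crosses it twice.
Thus $S\cdot L_{\bt_0}=S\cdot L_{\bt_1}=\pm8$, and the relative helicity is
$\pm72\varphi^2$.
This agrees with \cite[Section 8]{KS}, where a $7\times7$ matrix of linking and
self-linking numbers gives the helicity $-36\varphi^2$ for one of these tilings,
the other being its mirror image.
\end{example}

\end{document}
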